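\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\newcommand{\eps}{\varepsilon}

\title{Decomposing complete graphs with bounded colour classes into rainbow spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloured graph is rainbow if no colour is repeated in it. If $K_n$
decomposes into rainbow spanning trees, then $n$ is even and each colour has at
most $n/2$ edges. We prove that for large $n$ these conditions are also
sufficient, whatever the shape of the colour classes. More generally, the bound
of $n/2$ edges per colour guarantees $\lfloor n/2\rfloor$ edge-disjoint rainbow
spanning trees. This confirms a 2018 conjecture of Suzuki for large $n$ and
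answers a question of Glock, K\"uhn, Montgomery and Osthus. The best earlier
bound was $(1-o(1))n/2$ trees. The proof sets aside sparse random expanders which
respect the colouring, and uses them to turn an almost complete packing into an
exact one.
\end{abstract}

\section{Introduction}
This paper is about splitting an edge-coloured complete graph into spanning trees
which are \emph{rainbow}, meaning that no two edges of a tree share a colour. For
even $n$, the graph $K_n$ has exactly enough edges for $n/2$ spanning trees. If
all of them are to be rainbow, then no colour can have more than $n/2$ edges.
Colourings with this property are called \emph{$n/2$-bounded}.

The problem was first studied for proper colourings, in which every colour class
is a matching. Brualdi and Hollingsworth~\cite{BH} conjectured in 1996 that every
$1$-factorization of $K_n$ with $n\ge 6$ decomposes into rainbow spanning trees.
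Kaneko, Kano and Suzuki~\cite{KKS} conjectured that $\lfloor n/2\rfloor$
edge-disjoint rainbow spanning trees exist in every proper colouring. Linearly
many trees were found by Horn~\cite{Horn} in $1$-factorizations, and by
Pokrovskiy and Sudakov~\cite{PS} and Balogh, Liu and Montgomery~\cite{BLM} in
proper colourings. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} obtained
$(1-o(1))n/2$ trees. Glock, K\"uhn, Montgomery and Osthus~\cite{GKMO} then proved
the Brualdi--Hollingsworth conjecture for large $n$.

In an $n/2$-bounded colouring a colour class may be a star or a clique, and a
vertex may see only two colours. Nevertheless, Suzuki conjectured that the
structure of the classes is irrelevant.

\begin{conjecture}[Suzuki, \cite{Suz18}]\label{conj}
For even $n\ge 6$, every edge-coloured $K_n$ decomposes into spanning trees in
such a way that each colour with $m$ edges appears $\lfloor 2m/n\rfloor$ or
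$\lceil 2m/n\rceil$ times in each tree.
\end{conjecture}

For $n/2$-bounded colourings this asks for a rainbow decomposition. In such
colourings Suzuki~\cite{Suz06} found one rainbow spanning tree, Akbari and
Alipour~\cite{AA} found two, and Carraher, Hartke and Horn~\cite{CHH} found
$\lfloor n/(1000\log n)\rfloor$. Glock, K\"uhn, Montgomery and Osthus~\cite{GKMO}
asked for the largest number that can be guaranteed, and considered a full
decomposition unlikely. Recently Xu~\cite{Xu} showed that the answer is
$(1-o(1))n/2$. We determine it exactly.

\begin{theorem}\label{main}
If $n$ is sufficiently large, then every $n/2$-bounded edge-colouring of $K_n$
contains $\lfloor n/2\rfloor$ edge-disjoint rainbow spanning trees.
\end{theorem}

This proves Conjecture~\ref{conj} for large $n$. Indeed, cut each colour class
into parts with exactly $n/2$ edges and at most one smaller part, and apply the
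theorem with the parts as colours. Each tree then has one edge from every part of
size $n/2$, and at most one from the smaller part. Since proper colourings are
$n/2$-bounded, the theorem also contains the two earlier conjectures for large $n$.

Our strategy has a parallel in the work of Alon, Pokrovskiy and Sudakov~\cite{APS} on
long rainbow cycles. They reserve a random set of colours, show that its edges
form an expander, build an almost complete structure without it, and finish by
exchanging edges with the expander. We cannot reserve whole colours, since every
tree may need every colour. Instead we reserve the same small proportion of each
colour, which still gives an expander. With a sequence of such expanders we pack
trees until all remaining edges lie in a prescribed sparse graph. We then exchange
these edges for edges of further reserved expanders. The exchanges use small
random vertex sets. In~\cite{APS} such sets are shown to be nearly rainbow, and we
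use the analogous fact that each colour forms a star in them.

Two other ideas have close precedents. Xu~\cite{Xu} sparsifies a fractional tree
before applying matroid intersection, as we do in Lemma~\ref{onetree}. Trees which
can be completed by any one of several edges of the same colour are used as
absorbers in~\cite{GKMO}. Our construction of the absorbers breaks down when
almost every vertex is the centre of a monochromatic star with about $n/2$ edges.
For these colourings we finish with Edmonds' branching theorem.

\subsection*{Notation}
Throughout, $n$ is large and all asymptotic estimates are uniform over colourings.
An event holds \emph{with high probability} if its probability is $1-o(1)$. We
call a quantity \emph{polylogarithmic} if it is at most a fixed power of $\log n$.
Graphs are identified with their edge sets, and $V=V(K_n)$. For a vertex set $U$,
let $E[U]$ be the set of edges inside $U$ and $\partial U$ the set of edges with
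exactly one end in $U$. Edge weights are non-negative, and
$x(Y)=\sum_{e\in Y}x(e)$. We use the Chernoff--Hoeffding, Azuma and bounded
differences inequalities (see~\cite{AS,McD}). The classical theorems on matroids,
branchings and edge-colourings that we quote can be found in~\cite{Sch}. We fix
$$k=\lfloor n/2\rfloor,\qquad t=\lceil\log n\rceil,\qquad F=t^8,\qquad
\rho=t^{10},\qquad \eps=t^{-50}.$$

Let $\Gamma=K_n$ if $n$ is even, and let $\Gamma$ be $K_n$ minus a matching of
size $k$ if $n$ is odd. Then $|\Gamma|=k(n-1)$. While two colours have at most $k$
edges of $\Gamma$ in total, we merge them. It suffices to decompose $\Gamma$ into
spanning trees which are rainbow in the merged colouring, and from now on we use
only this colouring. Let $E_c$ be the class of colour $c$, let $d_c(v)$ be the
degree of $v$ in $E_c$, and put $\nu_c=|E_c|/k\le1$ and $G_c=G\cap E_c$. At most
one colour has $\nu_c\le 1/2$, and we call it colour $0$. If there is none, put
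$E_0=\emptyset$. There are at most $2n$ colours.

A \emph{$d$-system}, or a system of \emph{value} $d$, is a subgraph of $\Gamma$
with $d(n-1)$ edges and at most $d$ edges of each colour. So $\Gamma$ is a
$k$-system, and values add under disjoint unions. Suppose that a rainbow spanning
tree of a $d$-system uses every colour which has exactly $d$ edges there. Then
deleting it leaves a $(d-1)$-system.

\section{Random subgraphs which respect the colouring}
In this section we split systems into sparse systems with good expansion. The
sampling procedure is the dependent rounding of Srinivasan~\cite{Sri}, and we
include its short analysis.

\begin{lemma}\label{round}
Let $G$ be a $d$-system, let $0<a<d$ be an integer, and put $p=a/d$. There is a
random subgraph $H\subseteq G$ with the following properties.
\begin{enumerate}[(i)]
\item $H$ is an $a$-system, $G\setminus H$ is a $(d-a)$-system, and
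$\big||H_c|-p|G_c|\big|<1$ for all $c$.
\item For all $Y\subseteq G$ and all real $\lambda$, we have
$\mathbb P(Y\subseteq H)\le p^{|Y|}$ and
$\mathbb E\,e^{\lambda|H\cap Y|}\le(1-p+pe^\lambda)^{|Y|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $z_e=p$ for all $e\in G$. While two coordinates $z_e,z_f$ are
fractional, choose such a pair, of the same colour if possible, and replace it by
$z_e+\xi,z_f-\xi$. Here $\xi$ is a two-valued random variable of mean zero, chosen
so that both coordinates stay in $[0,1]$ and one of them becomes an integer. The
total $a(n-1)$ is an integer, so we end with the indicator vector of a graph $H$
with $a(n-1)$ edges.

The sum over a colour does not change until that colour has at most one fractional
coordinate. Hence $|H_c|$ is $p|G_c|$ rounded up or down, which gives (i). A step
changes the expectation of $z_ez_f$ by $-\mathbb E\xi^2$, so
$\prod_{e\in Y}z_e$ and $\prod_{e\in Y}(1+(e^\lambda-1)z_e)$ are supermartingales.
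This gives (ii).
\end{proof}

By (ii), $|H\cap Y|$ obeys the same Chernoff bounds as a binomial variable. Call a
$d$-system $G$ \emph{$\eta$-smooth} if, for all $U\subseteq V$ and all colours $c$,
$$\frac{|G\cap\partial U|}{d}=(1\pm\eta)\frac{2|U|(n-|U|)}{n}
\qquad\text{and}\qquad \frac{|G_c|}{d}=\nu_c\pm\eta .$$
In particular its degrees are about $2d$. Note that $\Gamma$ is $o(1)$-smooth. So
is any system obtained from $\Gamma$ by deleting $o(n)$ edges at each vertex and
$o(n)$ edges of each colour.

\begin{lemma}\label{pieces}
Suppose that $G$ in Lemma~\ref{round} is $\eta$-smooth, where $\eta\le1/2$, and
that $F\le a\le d/2$. Then with high probability $H$ and $G\setminus H$ are
$(\eta+2t/\sqrt a)$-smooth. Consequently, every $o(1)$-smooth system of value at
least $F$ can be partitioned into $o(1)$-smooth systems with values in $[F,2F)$.
\end{lemma}
\begin{proof}
For $|U|=u\le n/2$, the mean of $|H\cap\partial U|$ is at least $au/2$. A relative
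deviation of $t/\sqrt a$ therefore has probability at most $2e^{-t^2u/6}$, and
there are at most $n^u$ such sets $U$. The relative deviation for $G\setminus H$
is no larger, and the colours are handled by Lemma~\ref{round}(i).

For the last statement, keep splitting systems of value $d\ge2F$, using
$a=\lfloor d/2\rfloor$. The values decrease geometrically, so the errors add up to
$O(t/\sqrt F)=o(1)$.
\end{proof}

In both cases of the main proof we reserve a random $\rho$-system $R$, obtained by
applying Lemma~\ref{round} to $\Gamma$. With high probability it is $o(1)$-smooth.
We will also use that
\begin{equation}\label{cycles}
\text{a graph with $m$ edges has at most $(2m)^{\ell/2}$ cycles of length $\ell$.}
\end{equation}
This holds because the squares of the adjacency eigenvalues sum to $2m$.

\section{Packing almost all the trees}
Here we show that all edges outside $R$ can be covered by rainbow spanning trees.
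A weighting $x$ of a multigraph on $n'$ vertices is a \emph{fractional spanning
tree} if it is a convex combination of spanning trees. By a theorem of Edmonds,
this holds exactly when the total weight is $n'-1$ and $x(E[U])\le|U|-1$ for all
non-empty $U$. Given the total weight, this is equivalent to the case $\gamma=0$
of the inequalities
\begin{equation}\label{robust}
x(E[U])\le(1-\gamma)(|U|-1),\qquad x(E[U]\cup\partial U)\ge(1+\gamma)|U|
\qquad(1\le|U|\le n'/2),
\end{equation}
as one sees by taking complements. We call $x$ \emph{robust} if its total weight
is $n'-1$ and \eqref{robust} holds with $\gamma=1/100$.

\begin{lemma}\label{criterion}
Let $x$ be a weighting of $K_n$ of total weight $n-1$. Suppose that every edge has
weight $o(1)$, every vertex has weighted degree $2\pm o(1)$, and
$x(\partial U)\ge|U|/30$ whenever $|U|\le n/2$. Then $x$ is robust.
\end{lemma}
\begin{proof}
The two quantities in \eqref{robust} equal $(1\pm o(1))|U|-x(\partial U)/2$ and
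$(1\pm o(1))|U|+x(\partial U)/2$. This proves the second inequality, and also the
first when $|U|>200$. For $|U|\le200$ we have $x(E[U])=o(1)$.
\end{proof}

The next lemma turns a robust weighting into a random rainbow tree of small
degree. It allows a family of disjoint vertex sets, called \emph{blocks}, which
will be empty until Section~\ref{few}. An edge is \emph{outer} if it does not lie
inside a block.

\begin{lemma}\label{onetree}
Let $x$ be a weighting of $\Gamma$ with $x(E_c)\le1$ for all $c$, and let
$0<\mu\le1$. Suppose that
\begin{enumerate}[(a)]
\item $x$ induces a fractional spanning tree on each block, and is robust on the
multigraph of outer edges obtained by contracting each block;
\item the outer edges at each vertex of $V$ have weight at most $5$, and the outer
edges of each colour $c\ne0$ have weight at least $\mu$.
\end{enumerate}
Then there is a random rainbow spanning tree $T$ in the support of $x$ with
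$\mathbb P(e\in T)=x(e)\pm n^{-10}$ for all $e$. Moreover, $T$ always induces a
tree on each block, uses each colour of weight $1$, and has at most $12t^2/\mu$
outer edges at each vertex.
\end{lemma}
\begin{proof}
For each colour $c$ whose outer edges have weight $w_c>0$, sample $t^2$ outer edges
of colour $c$ independently, with probabilities proportional to $x$. Give each
sample weight $w_c/t^2$, and keep the weights inside the blocks. The resulting
weighting $x'$ has mean $x$, and it gives each colour the same weight as $x$ does.

The samples contribute independent amounts of at most $t^{-2}$. So for a given $U$
in the contracted multigraph, $x'$ violates \eqref{robust} with $\gamma=0$ with
probability $e^{-\Omega(t^2|U|)}$. The expected number of samples at a vertex is at
most $t^2(5/\mu+1)\le 6t^2/\mu$. Hence, with probability at least $1-n^{-10}$, the
weighting $x'$ is a fractional spanning tree of the contracted multigraph and no
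vertex meets more than $12t^2/\mu$ samples. Condition on this event. Since
$0\le x'(e)\le1$, this changes each $\mathbb Ex'(e)$ by at most $n^{-10}$.

Let $M$ be the direct sum of the graphic matroids of the blocks and of the
contracted multigraph. Then $x'$ lies in the base polytope of $M$, and in the
polytope of the partition matroid whose independent sets are the rainbow sets. By
Edmonds' matroid intersection theorem, a vector in the polytopes of two matroids
is a convex combination of common independent sets. Choose $T$ according to such a
combination for $x'$. As the total weight is $n-1$, every set in the combination is
a base of $M$. Similarly, every such set uses each colour of weight $1$.
\end{proof}

We now apply this repeatedly. We keep a small pool of edges, add a fresh expander
to it, and remove the same number of edges in the form of trees. The fresh edges
keep the pool robust while the old edges are used up.

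\begin{lemma}\label{packing}
Let $R$ be an $o(1)$-smooth $\rho$-system, and let $G$ be an $o(1)$-smooth system of
value at least $k/2$ which is disjoint from $R$. Then $G\cup R$ decomposes into
rainbow spanning trees of maximum degree at most $36t^2$ and a $D$-system
$X\subseteq R$, where $20F\le D<22F$. Moreover, $d_X(v)/D=2\pm o(1)$ for all $v$
and $|X_c|/D=\nu_c\pm o(1)$ for all $c$.
\end{lemma}
\begin{proof}
Partition $G$ and $R$ into pieces by Lemma~\ref{pieces}, and list the pieces of $G$
first. There is $\eta_0=o(1)$ such that each piece $P$, of value $a$ say, satisfies
$d_P(v)/a=2\pm\eta_0$, $|P_c|/a=\nu_c\pm\eta_0$, and
$|P\cap\partial U|\ge(1-\eta_0)a|U|$ for $|U|\le n/2$. Let the initial pool $Q$ be
the union of the first few pieces, with total value $D\in[20F,22F)$. Put
$\eta=\eta_0+23/t$. The pool will always be a $D$-system with
\begin{equation}\label{pool}
d_Q(v)/D=2\pm\eta\quad\text{and}\quad|Q_c|/D=\nu_c\pm\eta\qquad\text{for all $v$ and $c$.}
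\end{equation}

\begin{claim}
Let $P$ be the next piece and $a$ its value. We can delete $a$ rainbow spanning
trees of maximum degree at most $36t^2$ from $Q\cup P$ so that the remainder $Q'$
is a $D$-system which satisfies \eqref{pool} and
$|Q'\setminus R|\le0.97\,|(Q\cup P)\setminus R|$.
\end{claim}
\begin{proof}
Put $Q_{D+a}=Q\cup P$. We obtain a $(j-1)$-system $Q_{j-1}$ from the $j$-system
$Q_j$ by deleting a random tree. For an edge set $Y$, let $M_j(Y)=|Y\cap Q_j|/j$.
We monitor three kinds of sets $Y$: all edges at a vertex, the edges of $P$ at a
vertex, and a colour class. If some monitored $M_j(Y)$ differs from $M_{D+a}(Y)$ by
more than $1/t$, we stop and freeze all these variables.

Note that $1/23\le a/(D+a)\le1/11$. So $Q_{D+a}$ satisfies \eqref{pool} with $D+a$
in place of $D$ and $\eta-1/t$ in place of $\eta$. Until we stop, $Q_j$ therefore
satisfies \eqref{pool} with $j$ in place of $D$. Also, each vertex has lost at most
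$(2/11+o(1))a$ edges of $P$. Hence for $|U|\le n/2$,
$$|Q_j\cap\partial U|\ge 0.8\,a|U|\ge j|U|/30 .$$
By Lemma~\ref{criterion}, giving weight $1/j$ to each edge of $Q_j$ is robust. We
take the tree $T$ from Lemma~\ref{onetree}, with $\mu=1/3$ and no blocks, and put
$Q_{j-1}=Q_j\setminus T$.

For every $Y$ we have
$$M_{j-1}(Y)-M_j(Y)=\frac{M_j(Y)-|Y\cap T|}{j-1},$$
so the conditional mean of $M_{j-1}(Y)$ is $(1\pm n^{-9})M_j(Y)$. For monitored
sets the increments are $O(t^2/F)$, and there are fewer than $2F$ steps. By
Azuma's inequality, a given monitored set stops the process with probability
$e^{-\Omega(F/t^6)}=e^{-\Omega(t^2)}$. Thus with high probability we never stop.
Finally, the mean of $D\cdot M_D(\Gamma\setminus R)$ is at most
$(22/23+o(1))|(Q\cup P)\setminus R|$. By Markov's inequality it is at most
$0.97|(Q\cup P)\setminus R|$ with probability at least $0.01$. So some outcome has
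all the required properties.
\end{proof}

Apply the claim to each remaining piece in turn, and let $X$ be the final pool.
At least $\rho/2F=t^2/2$ pieces at the end of the list lie in $R$. Hence
$|X\setminus R|\le0.97^{t^2/2}n^2<1$.
\end{proof}

It remains to deal with $X$. If $d_c(v)\ge(1-\eps)k$, we call the set of edges of
colour $c$ at $v$ a \emph{full star} with centre $v$. Each colour has at most one
full star, so full stars are edge-disjoint, and each vertex is the centre of at
most two. The next two sections treat the cases where fewer than $(1-\eps)n$, or
at least $(1-\eps)n$, vertices are centres of full stars.

\section{Colourings with few centres of full stars}\label{few}
Throughout this section, fewer than $(1-\eps)n$ vertices are centres of full
stars. We reserve a second sparse graph $O$, and place its edges in trees from
which they can be released in return for edges of $R$. In the end $X$ is traded
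for a part of $O$ which decomposes into rainbow spanning trees. Put
$$\beta=\eps/100,\qquad\delta=\beta\eps/2,\qquad b=t^{300}.$$
A colour $c$ is \emph{loose} if $\nu_c<1-\eps/2$, and \emph{tiny} if
$\nu_c<t^{-11}$. Only colour $0$ can be tiny.

\begin{lemma}\label{reserve}
There are an $o(1)$-smooth $\rho$-system $R$ and a graph
$O\subseteq\Gamma\setminus R$ such that $\Gamma\setminus R$ is a $(k-\rho)$-system
and the following hold.
\begin{enumerate}[(a)]
\item $R\cup O$ has polylogarithmic maximum degree and no edge of a tiny colour.
Each of its colour classes is a forest of polylogarithmic size.
\item Let $D\le22F$, and let $X\subseteq R$ be a $D$-system with
$|X_c|/D=\nu_c\pm o(1)$ for all $c$. Then $O$ contains $D$ edge-disjoint rainbow
spanning trees which together have exactly $|X_c|$ edges of each colour $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $R$ by Lemma~\ref{round}. Its expected number of edges of a tiny colour is
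at most $\rho t^{-11}=o(1)$. Next define disjoint graphs $O^1,\dots,O^{22F}$ with
union $O$. Independently, each edge outside $R$ whose colour $c$ is not tiny joins
at most one of them, and it joins each with probability $t^2/|E_c|$.

Any $\ell$ given edges lie in $R\cup O$ with probability at most $p^\ell$, where
$pn$ is polylogarithmic. By \eqref{cycles}, the expected number of monochromatic
cycles in $R\cup O$ is at most $2n\sum_{\ell\ge3}(p\sqrt{2k})^\ell=o(1)$. The rest
of (a) holds with high probability by the Chernoff bound.

Let $y^j$ give weight $\nu_c/t^2$ to each edge of $O^j_c$. Every edge which could
have joined $O^j$ has expected weight $1/k$, and each vertex meets $(1-o(1))n$ such
edges. By the Chernoff bound and a union bound as in Lemma~\ref{pieces}, with high
probability
$$|O^j_c|=(1\pm o(1))t^2\qquad\text{and}\qquad
y^j(\partial U)=(1\pm o(1))\frac{2|U|(n-|U|)}n$$
for all $j$, all $U$ and all $c$ which are not tiny. Fix such $R$ and $O$.

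Given $X$ as in (b) and $j\le D$, let $x^j$ spread the weight $|X_c|/D$ evenly over
$O^j_c$, for each $c$ which is not tiny. Its total weight is $n-1$. On colours
$c\neq0$ we have $x^j=(1\pm o(1))y^j$, and on colour $0$ the two weightings differ
by $o(1)$ in total. By Lemma~\ref{criterion}, $x^j$ is a fractional spanning tree.
For a set $C$ of colours, let $f_j(C)$ be the graphic rank of
$\bigcup_{c\in C}O^j_c$. It follows that $f_j(C)\ge\sum_{c\in C}|X_c|/D$.

Call a subset of $X$ \emph{$j$-independent} if it is rainbow and some rainbow
forest in $O^j$ has the same set of colours. By Rado's theorem this defines a
matroid on $X$, in which a set $Y$ with colour set $C$ has rank
$$r_j(Y)=\min_{C'\subseteq C}\big(f_j(C')+|C\setminus C'|\big)
\ge\sum_{c\in C}\frac{|X_c|}D\ge\frac{|Y|}D .$$
Here we used $|X_c|\le D$. Thus $\sum_{j\le D}r_j(Y)\ge|Y|$ for all $Y\subseteq X$.
By the matroid partition theorem, this implies that $X$ can be partitioned into
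sets $X^1,\dots,X^D$ with $X^j$ being $j$-independent. Since $|X|=D(n-1)$, the
corresponding forests are spanning trees.
\end{proof}

An edge $f$ of a tree can be exchanged for $e$ if both join the same two blocks.
The next lemma builds two blocks around prescribed sets of vertices. The point is
to do so while leaving enough of each colour for the rest of the tree.

\begin{lemma}\label{blocks}
Let $G\subse\Gamma$ have minimum degree at least $n-n^{0.95}$. Let $A,B,V_0$ be
disjoint vertex sets with $|A\cup B|\le2\rho+2$ and $|V_0|\le\sqrt n$. Let
$\mathcal U$ be a set of at most $n^{0.11}$ colours such that each vertex of
$A\cup B$ meets fewer than $n^{0.9}$ edges with colours in $\mathcal U$.

Then there are disjoint sets $Y\supseteq A$ and $Y'\supseteq B$, avoiding $V_0$ and
with sizes in $[b,2b]$, and fractional spanning trees of $G[Y]$ and $G[Y']$ whose
sum $x$ has the following properties. It gives no weight to
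$\mathcal U\cup\{0\}$, and every colour $c\ne0$ satisfies
\begin{equation}\label{load}
x(E_c)+\frac3{4k}\big|\{e\in E_c:e\cap(Y\cup Y')=\emptyset\}\big|\le\nu_c-\frac\delta2 ,
\end{equation}
with one exception. If there are at least $\sqrt n$ loose colours, then for loose
$c$ the right-hand side is replaced by $\nu_c+\eps/10$.
\end{lemma}
\begin{proof}
Call a vertex \emph{rich} if it is the centre of two full stars, and let $qn$ be
the number of rich vertices. Let $kh(v)$ be the number of edges in full stars with
centre $v$, and let $\bar h\le1$ be the average of $h$. There are at least
$\bar hn$ full stars, and fewer than $(1-\eps+q)n$. Hence $q+1-\bar h>\eps$.

Let $\pi$ be the probability distribution on $V$ which gives mass proportional to
$1+\beta$ to rich vertices and to $1$ to all others. Then $n\pi(v)=1\pm\beta$.
Rich vertices have $h\ge2-2\eps$, so
$\sum_v\pi(v)h(v)\ge\bar h+0.9\beta q$. Define $\phi(zz')=1/(n\pi(z'))$ if $zz'$
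lies in a full star with centre $z$. Put $\phi=1+3\beta$ on all other pairs of
distinct vertices, and $\phi(zz)=0$. For independent samples $z,z'$ from $\pi$,
\begin{align*}
\mathbb E\,\phi(zz')&\ge\frac{2k}n\sum_v\pi(v)h(v)+(1+3\beta)(1-\beta)^2(1-\bar h-1/n)\\
&\ge1+0.9\beta(q+1-\bar h)-O(1/n)\ \ge\ 1+0.8\beta\eps .
\end{align*}

Let each of $Z$ and $Z'$ consist of $b$ independent samples from $\pi$. With high
probability the following hold.
\begin{enumerate}[(1)]
\item The samples are distinct and avoid $A\cup B\cup V_0$. Each sample is joined
to every other vertex of $Z\cup Z'\cup A\cup B$ by an edge of $G$ whose colour is
not in $\mathcal U$. No edge inside $Z\cup Z'$ has colour $0$. If fewer than
$\sqrt n$ colours are loose, then no such edge has a loose colour.
\item The edges of any one colour inside $Z\cup Z'$ have a common vertex.
\item $\phi(E[Z])$ and $\phi(E[Z'])$ are at least $(1+0.7\beta\eps)\binom b2$.
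\item For all $v\in Z\cup Z'\cup A\cup B$ and all $c$, at most
$(1+\beta)b\,d_c(v)/n+t\sqrt b$ edges of colour $c$ go from $v$ to $Z$. If $v$ is
the centre of a full star of colour $c$, their $\phi$-weight is at most
$b\,d_c(v)/n+t\sqrt b$. The same holds for $Z'$.
\end{enumerate}
Indeed, (1) involves polylogarithmically many vertices and pairs, each of which
fails with probability $O(n^{-0.05})$. For (2), $\Gamma$ has $O(n^3)$ monochromatic
pairs of disjoint edges and, by \eqref{cycles}, $O(n^{5/2})$ monochromatic
triangles. The expected number of either inside $Z\cup Z'$ is $o(1)$. Statement (3)
follows from the bounded differences inequality, since $\delta^2b\to\infty$.
Statement (4) follows from Hoeffding's inequality and a union bound, after
conditioning on $v$ if it is a sample.

Put $Y=Z\cup A$. For $e\in E[Z]$ let $x(e)=(b-1)\phi(e)/\phi(E[Z])$. These weights
sum to $b-1$ and are all $(1\pm o(1))2/b$, so by \eqref{robust} they form a
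fractional spanning tree of $Z$. By (3), $x(e)\le(1-\delta)2\phi(e)/b$. For each
$v\in A$, spread weight $1$ evenly over the edges from $v$ to $Z$ whose colour is
not $0$. By (4) there are at least $(3/4-o(1))b$ of them. This gives a fractional
spanning tree of $G[Y]$. Treat $Y'=Z'\cup B$ in the same way.

Fix $c\ne0$. By (4), the edges of colour $c$ at a vertex $v\in A\cup B$ have weight
at most $3d_c(v)/(4k)+2t/\sqrt b$. If colour $c$ appears in $E[Z]\cup E[Z']$, let
$z$ be a common vertex of these edges and put $s=d_c(z)/k$. Otherwise put $s=0$.
By (4), these edges have weight at most $\kappa s+O(t/\sqrt b)$, where
$\kappa=1-\delta$ if $s\ge1-\eps$ and $\kappa=1+5\beta$ otherwise. The edges at $z$
and at $A\cup B$ are not counted in the second term of \eqref{load}, and only
polylogarithmically many edges join two of these vertices. Since
$\rho t/\sqrt b=o(\delta)$, the left-hand side of \eqref{load} is at most
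$$\kappa s+\tfrac34(\nu_c-s)+o(\delta).$$
If $s=0$, this is at most $\nu_c-1/9$. If $s\ge1-\eps$, it is at most
$\nu_c-\delta s+o(\delta)$. In the remaining case it is at most
$\nu_c+5\beta-(\nu_c-s)/4+o(\delta)$. If $c$ is not loose, then
$\nu_c-s\ge\eps/2$ and \eqref{load} follows. If $c$ is loose, then by (1) there are
at least $\sqrt n$ loose colours, and the bound $\nu_c+\eps/10$ holds.
\end{proof}

We now put all edges of $O$ into a small number of trees.

\begin{lemma}\label{absorb}
Let $R$ and $O$ be as in Lemma~\ref{reserve}. Then $\Gamma\setminus R$ contains
$K\le n^{0.91}$ edge-disjoint rainbow spanning trees of polylogarithmic maximum
degree which cover $O$ and whose deletion leaves a $(k-\rho-K)$-system. Each of
them remains a rainbow spanning tree if any of its edges in $O$ are replaced by
edges of $R$ of the same colours.
\end{lemma}
\begin{proof}
We choose the trees one at a time. Suppose that at most $n^{0.91}$ have been
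deleted from $\Gamma\setminus R$, leaving a $d$-system $G$ which still meets $O$.
Then $G\setminus O$ has minimum degree at least $n-n^{0.95}$. For $f\in G\cap O$ of
colour $c$, the graph $R_c\cup\{f\}$ is a forest. Let $A_f,B_f$ be a bipartition of
its non-isolated vertices. By Lemma~\ref{reserve}(a), each vertex lies in
polylogarithmically many sets $A_f\cup B_f$.

\medskip\noindent\emph{The blocks.}
We select up to $m=\lceil n^{0.1}\rceil$ edges of $G\cap O$, and build two blocks
for each. At each stage let $V_0$ be the union of the blocks so far. Let
$\mathcal U$ be the set of colours which have received weight or appear on a
selected edge. Then $|V_0|,|\mathcal U|\le n^{0.11}$. Call $f$ \emph{obstructed} if
its colour is in $\mathcal U$, or if some vertex of $A_f\cup B_f$ lies in $V_0$ or
meets at least $n^{0.9}$ edges with colours in $\mathcal U$. At most $n^{0.22}$
edges are obstructed, and at the start none are.

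While fewer than $m$ edges have been selected and some $f\in G\cap O$ is
unobstructed, select it. Apply Lemma~\ref{blocks} to $G\setminus O$, $A_f$ and
$B_f$ to obtain two new blocks with their weights. In the end each colour has
weight in at most one pair of blocks, and appears on at most one selected edge.

\medskip\noindent\emph{The weights of the colours.}
We next choose the total weight $\sigma_c$ of each colour. Start with
$\sigma_c=|G_c|/d=\nu_c\pm n^{-0.05}$, so that $\sum_c\sigma_c=n-1$. We make two
changes which preserve this sum.

First suppose that there are at least $\sqrt n$ loose colours. Add $\eps/4$ to
$\sigma_c$ for each loose colour with weight in a block. To compensate, subtract
equal amounts, each at most $n^{-0.3}$, from the loose colours $c\ne0$ with no
weight in any block. Second, if colour $0$ is tiny, move its weight to the other
colours so that none exceeds $1$. This is possible because their total is more
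than $n-2$, so there are at least $n-1$ of them. Now $\sigma_c\le1$ for all $c$,
with equality if $|G_c|=d$. Also $\sigma_c=(1\pm o(1))\nu_c$ unless $c$ is tiny.

\medskip\noindent\emph{The outer weights.}
Call an outer edge \emph{usable} if it lies in $G\setminus O$ and its colour is not
tiny. Each vertex meets $(1-o(1))n$ usable edges, and each colour $c$ which is not
tiny has $(1-o(1))|E_c|$ of them. Give weight $1/b$ to each selected edge, and
weight $3/(4k)$ to each usable edge which meets no block.

Every colour $c$ which is not tiny now has weight at most $\sigma_c-\delta/5$. If
$c$ has weight in a block, this follows from Lemma~\ref{blocks} and the choice of
$\sigma_c$. Otherwise its weight is at most $3\nu_c/4+1/b$, and $\nu_c\ge t^{-11}$.
Spread the missing weight of each such colour evenly over its usable edges, and
call the resulting weighting $x$. Every usable edge has weight between
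$\delta/(5k)$ and $1.8/k$, and at least $3/(4k)$ if it meets no block.

We check that $x$ is robust on the contracted multigraph, which has $n'$ vertices,
say. The total weight is $n-1$, so the outer weight is $n'-1$. Let
$2\le|U|\le n'/2$. The edges inside $U$ which meet a block have weight $o(|U|)$,
because the blocks have size at most $2b$ and contain at most $n^{0.11}$ vertices
in total. So
$$x(E[U])\le\frac{1.8}k\binom{|U|}2+o(|U|)\le(0.9+o(1))(|U|-1).$$
Now let $1\le |U|\le n'/2$, and suppose that $U$ has $u$ vertices which are not
blocks. They meet at least $(3/4-o(1))nu$ usable edges which avoid the blocks, and
these have weight at least $(9/8-o(1))u$. Each block in $U$ sends at least $bn/3$
usable edges to vertices outside $U$, and these have weight at least
$b\delta/10\ge2$. This proves \eqref{robust}.

\medskip\noindent\emph{The tree.}
Apply Lemma~\ref{onetree} with $\mu=\delta/5$. The random tree $T$ has
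polylogarithmic maximum degree, and $G\setminus T$ is a $(d-1)$-system. The only
edges of $O$ in $T$ are selected ones. If $f\in T$ is selected and has colour $c$,
then every edge of $R_c$ joins the same two blocks as $f$. As $T$ induces a tree on
each block, the replacements in the statement leave a rainbow spanning tree.

Choose an outcome containing at least a $1/(2b)$ fraction of the selected edges,
and hence at least one. As long as $|G\cap O|>n^{0.22}$, we select $m$ edges. So
$O$ is covered after at most $2b|O|/m+n^{0.22}+1\le n^{0.91}$ trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} with fewer than $(1-\eps)n$ centres]
Take $R$ and $O$ from Lemma~\ref{reserve}, and delete the $K$ trees of
Lemma~\ref{absorb} from $\Gamma\setminus R$. The remaining system $G$ is
$o(1)$-smooth. By Lemma~\ref{packing}, $G\cup R$ decomposes into rainbow spanning
trees and a $D$-system $X\subseteq R$. Lemma~\ref{reserve}(b) gives $D$
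edge-disjoint rainbow spanning trees in $O$, together with a colour-preserving
bijection from their edges to $X$. Each of their edges currently lies in one of the
first $K$ trees, and we replace it there by its image in $X$. By
Lemma~\ref{absorb}, those $K$ trees remain rainbow spanning trees. Adding the $D$
released trees completes the decomposition of $\Gamma$.
\end{proof}

\section{Colourings with many centres of full stars}
Now suppose that at least $(1-\eps)n$ vertices are centres of full stars. In this
case we keep a small part of each tree and redistribute the star edges.

Choose one full star at each centre. At most $\eps n^2$ pairs of vertices lie
outside the chosen stars. Call a vertex \emph{good} if it is a centre and lies in
fewer than $\sqrt\eps n$ of these pairs. Let $W$ be the set of all other vertices,
so that $|W|\le3\sqrt\eps n$. An edge of a chosen star is \emph{free} if both of
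its ends are good, and we regard it as an arc directed away from the centre. All
other edges of $\Gamma$ are \emph{fixed}.

There are at most $4\sqrt\eps n^2$ fixed edges, and at most $4\sqrt\eps n$ at each
good vertex. Each good vertex has out-degree at most $k$, and its in-degree and
out-degree are both at least $(1/2-5\sqrt\eps)n$. Two arcs have the same colour
exactly when they have the same tail.

We will use Edmonds' branching theorem in the following form. Let $U_1,\dots,U_k$
be non-empty vertex sets in a digraph. Suppose that for every non-empty vertex set
$Y$, at least $|\{j:U_j\cap Y=\emptyset\}|$ arcs leave $Y$. Then there are
arc-disjoint subgraphs $B_1,\dots,B_k$ such that, in $B_j$, the vertices of $U_j$
have out-degree $0$, all other vertices have out-degree $1$, and every vertex can
reach $U_j$.

\begin{lemma}\label{complete}
Suppose that $\Gamma$ is partitioned into rainbow sets $X_1,\dots,X_k$ with $n-1$
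edges each, and let $N_j$ be the set of fixed edges in $X_j$. Suppose that each
$N_j$ is a forest in which every vertex of $W$ is connected to a good vertex.
Suppose also that whenever $|N_j|>\eps^{1/4}n$, the set $X_j$ is a spanning tree of
maximum degree at most $36t^2$. Then $\Gamma$ decomposes into rainbow spanning trees.
\end{lemma}
\begin{proof}
Let $S_j$ be the set of tails of the arcs in $X_j$. Then $|S_j|+|N_j|=n-1$, and the
out-degree of a good vertex $v$ is the number of $j$ with $v\in S_j$. Any graph
consisting of $N_j$ and one arc leaving each vertex of $S_j$ is rainbow.

We first find edge-disjoint trees $T_j$ on vertex sets
$U_j\supseteq V\setminus S_j$. The tree $T_j$ will consist of $N_j$ and one arc
leaving each vertex of $U_j\cap S_j$. We will ensure that
\begin{equation}\label{sparse}
\text{each good vertex lies in $o(n)$ sets $U_j$ and meets $o(n)$ used arcs.}
\end{equation}
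If $|N_j|>\eps^{1/4}n$, take $T_j=X_j$ and $U_j=V$. There are at most
$4\eps^{1/4}n$ such indices, and they use $o(n)$ arcs at each vertex.

Treat the other indices one at a time. Start with the forest $N_j$ on the set $U$
consisting of $V\setminus S_j$ and the ends of the edges of $N_j$. It has
$|U|-|N_j|=|U\cap S_j|+1$ components, each containing a good vertex. For each
vertex $v$ of the initial set $U\cap S_j$ in turn, choose a component not
containing $v$, and in it a good vertex $w$ which has not yet been chosen for this
$j$. Add a directed path of two or three unused arcs from $v$ to $w$. Its interior
vertices must lie outside the current $U$, and hence in $S_j$, and we add them to
$U$. They must also have served as interior vertices fewer than $\eps^{1/8}n$ times
so far. The merged component contains a new good vertex, so a suitable $w$ always
exists. When every $v$ has been treated we have a single component, which is $T_j$.

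A good vertex lies in the initial set $U$ for at most $9\sqrt\eps n$ indices, and
it meets at most three arcs of each tree built in this way. So \eqref{sparse} holds
throughout. It remains to see that the paths exist. We always have
$|U|=O(\eps^{1/4}n)$, and so only $O(\eps^{1/8}n)$ vertices are ever forbidden as
interior vertices at one time. Let $A$ be the set of permitted out-neighbours of
$v$, and $B$ the set of permitted in-neighbours of $w$, along unused arcs. Both
have size at least $(1/2-o(1))n$. If they meet, we have a path with two arcs.
Otherwise they cover all but $o(n)$ vertices. Then at least $(1/4-o(1))n^2$ unused
arcs start in $A$, and at most $(1/8+o(1))n^2$ of them end in $A$. Hence one of
them ends in $B$.

Now consider the digraph of unused arcs on the good vertices, with the good
vertices of $U_1,\dots,U_k$ as the prescribed sets. These sets are non-empty. By
\eqref{sparse}, all in-degrees and out-degrees are at least $(1/2-o(1))n$.
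Moreover, the out-degree $d^+(v)$ is exactly the number of $j$ with $v\notin U_j$.
Let $Y$ be a non-empty set of good vertices, and let $v\in Y$. If $|Y|\le0.9n$,
then the number of arcs leaving $Y$ is at least
$$d^+(v)+(|Y|-1)\Big(\big(\tfrac12-o(1)\big)n-\tfrac{|Y|}2\Big)\ge d^+(v)
\ge|\{j:U_j\cap Y=\emptyset\}|.$$
If $|Y|>0.9n$, let $C$ be the set of good vertices outside $Y$. At least $|C|n/3$
arcs go from $Y$ to $C$. Every $U_j$ which misses $Y$ meets $C$, and by
\eqref{sparse} there are at most $o(n)|C|$ such sets. So the branching theorem
applies, and $T_1\cup B_1,\dots,T_k\cup B_k$ are edge-disjoint rainbow spanning trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} with at least $(1-\eps)n$ centres]
Choose the $\rho$-system $R$ by Lemma~\ref{round}. Since $\rho\eps^{1/4}=o(1)$,
with high probability $R$ is $o(1)$-smooth and has three further properties. Its
fixed edges form a forest, because by \eqref{cycles} their expected number of
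cycles is at most $\sum_{\ell\ge3}O(\rho\eps^{1/4})^\ell$. It has at most
$\eps^{1/4}n$ fixed edges, by Markov's inequality. Every vertex has at most $t^2$
neighbours in $W$ along edges of $R$, by the Chernoff bound.

Apply Lemma~\ref{packing} to $\Gamma\setminus R$ and $R$. We obtain $k-D$ rainbow
spanning trees of maximum degree at most $36t^2$, and a $D$-system $X\subseteq R$.
Every $v\in W$ sends at least $(2-o(1))D-t^2\ge D$ edges of $X$ to good vertices.
Divide $X$ into $n-1$ groups of $D$ edges so that, for each $v\in W$, one group
consists of such edges at $v$.

View $X$ as a bipartite multigraph in which each edge joins its group to its
colour. The maximum degree is $D$, so by K\"onig's theorem it splits into $D$
matchings. This partitions $X$ into $D$ rainbow sets, each with one edge from every
group. These sets and the $k-D$ trees satisfy the hypotheses of
Lemma~\ref{complete}, which completes the proof.
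\end{proof}

\section{Concluding remarks}
Our proof needs $n$ to be extremely large, and it leaves Conjecture~\ref{conj} open
for small $n$. Some lower bound on $n$ is necessary, since the $1$-factorization of
$K_4$ has no decomposition into rainbow spanning trees.

For even $n$, Theorem~\ref{main} is a statement about the graphic matroid of $K_n$
and an arbitrary partition matroid. If each can be covered by $n/2$ independent
sets, then so can their intersection. Rota's basis conjecture has the same form.
Lemma~\ref{packing} uses only the distribution of edges across cuts and among
colours, while the last two sections use that the host graph is almost complete.
It would be interesting to extend the theorem to sparse expanders which are unions
of edge-disjoint spanning trees.

Finally, the trees found in~\cite{GKMO} for $1$-factorizations are all isomorphic,
whereas matroid intersection gives us little control over their shape. Does every
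$n/2$-bounded colouring of $K_n$, for large even $n$, have a decomposition into
isomorphic rainbow spanning trees?

\end{document}
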